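\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathsf k}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}

\title[Finite-dimensional quotients over universal localizations]
{Finite-dimensional quotients of modules over universal localizations of path algebras}
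\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be obtained from a free algebra, or from the path algebra of a finite quiver, by universally inverting finitely many matrices. We show that finitely presented $\Lambda$-modules are residually finite-dimensional if and only if $\Lambda$ is stably finite. This answers a question of D.\,Fox. The base field is arbitrary, and we approximate any finite piece of a $\Lambda$-module by a module whose dimension is linear in the size of that piece. When $\Lambda$ is not stably finite, we determine which elements of a finitely presented module vanish in all finite-dimensional quotients. As applications we get analogues of the theorems of M.\,Hall and J.\,Lewin, and a one-sided Nullstellensatz for noncommutative rational functions.
\end{abstract}

\maketitle

\section{Introduction}

This note is about finite-dimensional modules over universal localizations of free algebras and path algebras. Such localizations include group algebras of free groups, algebras of noncommutative rational functions with prescribed denominators, and Leavitt algebras. The first two kinds have many finite-dimensional modules, while Leavitt algebras have no nonzero ones. We would like to know how much of the module theory is visible in finite dimension.

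The model for such statements is a theorem of M.\,Hall \cite{Ha}: a finitely generated subgroup of a free group is an intersection of subgroups of finite index, and is a free factor in one of them. Its linear counterpart is due to J.\,Lewin.

\begin{theorem}[See \cite{Le}]
\label{theorem_Lewin}
Let $M$ be a finitely presented module over a free algebra $\kk\langle x_1,\ldots,x_r\rangle$. Then finite-dimensional quotients separate the elements of $M$, and $M$ has a free submodule of finite codimension.
\end{theorem}

For group algebras of free groups see also \cite{RR}. Behind these results is the following property, which we take from \cite[Def. 2.1]{Fo}.

\begin{definition}
\label{def_approx}
Let $V$ be a module over an algebra $B$, let $D\subset V$ be a finite-dimensional subspace and $F\subset B$ be a finite set. An \emph{approximation} of $(V,D,F)$ is a finite-dimensional $B$-module $E$ with an injective linear map $\theta\colon D+FD\to E$ such that $\theta(bv)=b\theta(v)$ for all $b\in F$, $v\in D$. The algebra $B$ has the \emph{approximation property} if every such triple has an approximation.
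\end{definition}

Over a free algebra one may extend partially defined operators in any way. Over a localization the extension must also keep certain matrices invertible, and this can be impossible. The best result that we know is a recent theorem of D.\,Fox.

\begin{theorem}[See {\cite[Th. 2.5]{Fo}}]
\label{theorem_Fox}
Let $\Sigma$ be a finite set of square matrices of the form $L_0+\sum_{i=1}^r L_ix_i$, where the $L_i$ are matrices over $\kk$. Assume that for each of them $L_1,\ldots,L_r$ span the full matrix algebra. Then the localization $\kk\langle x_1,\ldots,x_r\rangle_\Sigma$ has the approximation property.
\end{theorem}

Fox also treats the polynomial $1-xy$ and some of its relatives \cite[Th. 2.12, Remark 2.13]{Fo}. An algebra with the approximation property is stably finite, and the localization at $xy$ is not. In the introduction to \cite{Fo} it is asked whether stable finiteness is sufficient for every localization of a free algebra at finitely many full matrices.

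We show that the answer is positive, and that it stays so for all path algebras. Let $Q$ be a finite quiver, possibly with loops and oriented cycles. By a \emph{finite localization} of $\kk Q$ we mean its universal localization at finitely many homomorphisms between finite direct sums of the projective modules $e_i\kk Q$.

\begin{theoremintro}[See Theorems \ref{theorem_approx} and \ref{theorem_main}]
\label{theoremintro_main}
Let $\kk$ be any field and $\Lambda$ be a finite localization of $\kk Q$. Then the following conditions are equivalent:
\begin{enumerate}
\item $\Lambda$ is stably finite;
\item $\Lambda$ is residually finite-dimensional;
\item all finitely presented $\Lambda$-modules are residually finite-dimensional;
\item $\Lambda$ has the approximation property.
\end{enumerate}
If they hold, one can take $\dim E\le c\dim D$ in Definition~\ref{def_approx}, where $c$ depends only on $\Lambda$ and $F$.
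\end{theoremintro}

For localizations of a free algebra at full matrices, the equivalence of (1) and (2) is \cite[Th. 2.8]{Fo}. The equivalence of (3) and (4) holds for any algebra \cite[Lemma 2.2]{Fo}. The implication in question is $(1)\Rightarrow(4)$.

Without stable finiteness we can still say exactly what finite-dimensional modules miss.

\begin{theoremintro}[See Theorem \ref{theorem_radical}]
Let $\Lambda$ be any finite localization of $\kk Q$, and let $N\subset\Lambda$ be the common annihilator of all finite-dimensional $\Lambda$-modules. Then $N$ is generated by the entries of one idempotent matrix. The algebra $\Lambda/N$ is the largest stably finite quotient of $\Lambda$, and it is again a finite localization of $\kk Q$. An element of a finitely presented $\Lambda$-module $M$ vanishes in all finite-dimensional quotients if and only if it lies in $NM$.
\end{theoremintro}

The theorems of Hall and Lewin extend as follows.

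\begin{theoremintro}[See Theorem \ref{theorem_Hall}]
Let $\Lambda$ be a stably finite finite localization of $\kk Q$. Then any finitely presented $\Lambda$-module has a projective submodule of finite codimension. Any finitely generated submodule of a finitely presented $\Lambda$-module is a direct summand in a submodule of finite codimension.
\end{theoremintro}

We also extend Bergman's Nullstellensatz from polynomials to noncommutative rational functions, see Corollary~\ref{cor_null}.

\medskip

The proof has two steps. First we encode the inverted matrices by one linear pencil, and use $K_0(\Lambda)$ to find a weight for which this pencil is semistable in the sense of A.\,King \cite{Ki}. Stable finiteness then forces its stable factors to be invertible over $\Lambda$. Next we show that a stable pencil is invertible on a general extension of a partial action. For this we count dimensions on an incidence variety, a method familiar from general representations of quivers, see for example \cite{CB}.

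An earlier extension theorem of a similar kind, for a full pencil over a free algebra with complex coefficients, is due to J.\,Vol\v{c}i\v{c} \cite{Vo}. Our argument does not use it. The passage from arrows to arbitrary elements of $\Lambda$ in Theorem~\ref{theorem_approx}, and from approximations to quotients in Theorem~\ref{theorem_radical}, follows \cite{Fo}.

\subsection{Conventions and notation}

The field $\kk$ is arbitrary, and $\bar\kk$ is its algebraic closure. Algebras are associative and unital. Modules are left modules unless we say otherwise. For a subset $F$ of an algebra and a subspace $D$ of a module, $FD$ denotes the span of all products.

A module is \emph{residually finite-dimensional} if each of its nonzero elements survives in some finite-dimensional quotient. An algebra is called so if it has this property as a module over itself; equivalently, it embeds into a product of matrix algebras over $\kk$. A ring $B$ is \emph{stably finite} if $XY=1$ implies $YX=1$ for square matrices over $B$; equivalently, $C\oplus B^m\cong B^m$ implies $C=0$. Residually finite-dimensional algebras are stably finite.

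If $C=\varepsilon B^p$ is the projective right module given by an idempotent matrix $\varepsilon$, its \emph{trace ideal} $\tr(C)$ is the two-sided ideal generated by the entries of $\varepsilon$. One has $C\otimes_BV=0$ if and only if $\tr(C)V=0$.

\section{Localizations and pencils}
\label{section_pencils}

Let $Q$ be a finite quiver with the set of vertices $I$, and put $A=\kk Q$. An arrow $a\colon i\to j$ satisfies $a=e_jae_i$. Let $H$ be the set of paths of length at most one. Thus $H$ consists of the arrows and of the trivial paths $e_i\colon i\to i$.

Put $S=\bigoplus_i\kk e_i$. ``Graded'' always means graded by $I$. An $A$-module $V$ is graded by $V_i=e_iV$, and for graded spaces we have $U\otimes_SV=\bigoplus_iU_i\otimes V_i$.

\begin{definition}
A \emph{pencil} $L=(U,W,(L_h))$ consists of finite-dimensional graded spaces $U,W$ and a linear map $L_h\colon U_i\to W_j$ for each $h\colon i\to j$ in $H$. A \emph{subpencil} is a pair of graded subspaces $U'\subset U$, $W'\subset W$ with $L_hU'_i\subset W'_j$ for all $h$. Quotient pencils are defined in the obvious way.
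\end{definition}

Given a graded space $E$ and a family $Y=(Y_h\colon E_i\to E_j)_{h\in H}$ of linear maps, put
$$L(Y)=\sum_{h\in H}L_h\otimes Y_h\colon\; U\otimes_SE\to W\otimes_SE.$$
Note that $Y_{e_i}$ is not required to be the identity. An $A$-module $V$ gives such a family, with $Y_{e_i}=1$, and we denote the resulting map by $L(V)$. In particular, $L(A)$ is a homomorphism of projective right $A$-modules, and $L(V)=L(A)\otimes_AV$.

Let $A_L$ be the universal localization of $A$ at $L(A)$, see \cite[Ch. 4]{Sc}. It is generated by the image of $A$ and the entries of the inverse matrix. Modules over $A_L$ are the same as $A$-modules $V$ for which $L(V)$ is bijective. The following lemma is Higman's linearization trick.

\begin{lemma}
Any finite localization of $A$ has the form $A_L$ for some pencil $L$.
\end{lemma}
\begin{proof}
Passing to the direct sum, we may assume that one matrix is inverted. Suppose it has an entry $f+\lambda ab$, where $\lambda\in\kk$, $a$ is an arrow starting at $l$ and $b$ is a nontrivial path ending at $l$. Add one row and one column, so that this entry is replaced by the block
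$$\begin{pmatrix} f&\lambda a\\ -b&e_l\end{pmatrix}$$
and the other new entries are zero. Elementary transformations take the new matrix to the direct sum of the old one and the identity of $e_lA$. Hence the localization does not change. After finitely many steps all entries lie in the span of $H$.
\end{proof}

From now on we fix a pencil $L=(U,W,(L_h))$ and put $\Lambda=A_L$.

We will also need pencils over field extensions $K\supset\kk$. If $K/\kk$ is finite, a pencil $P$ over $K$ is also a pencil over $\kk$. For an $A$-module $V$, the map $P(V)$ formed over $\kk$ is the same as the map $P(K\otimes V)$ formed over $K$.

\section{Stable pencils}
\label{section_stable}

For $\alpha\in\Z^I$ and a finite-dimensional graded space $U'$ put $\alpha(U')=\sum_i\alpha_i\dim U'_i$. For a pencil $P$ with spaces $U',W'$ put
$$\nu(P)=(\dim W'_i-\dim U'_i)_{i\in I}\in\Z^I,\qquad \delta(P)=\alpha\cdot\nu(P)=\alpha(W')-\alpha(U').$$
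Here dimensions are taken over the field over which $P$ is given.

\begin{definition}
Assume that all $\alpha_i$ are positive. A nonzero pencil $P$ is \emph{$\alpha$-stable} if $\delta(P)=0$ and $\delta(P')>0$ for every nonzero proper subpencil $P'\subset P$.
\end{definition}

\subsection{Negligible modules}

Call a finitely generated projective right $\Lambda$-module $C$ \emph{negligible} if $C\oplus C'\oplus\Lambda^m\cong\Lambda^m$ for some $C'$ and $m$. Equivalently, $[C\oplus C']=0$ in $K_0(\Lambda)$ for some finitely generated projective $C'$. Finite direct sums of negligible modules are negligible.

\begin{lemma}
\label{lemma_negligible}
If $C$ is negligible, then any homomorphism from $\Lambda$ to a stably finite ring $B$ vanishes on $\tr(C)$.
\end{lemma}
\begin{proof}
Tensoring the isomorphism above with $B$, we get $C\otimes_\Lambda B=0$. Hence $\tr(C)B=0$.
\end{proof}

\subsection{Reduction to stable pencils}

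For $\alpha\in\Z_{\ge0}^I$, let $Q_+$ be the full subquiver on $I_+=\{i\mid\alpha_i>0\}$, and let $L_+$ be the restriction of $L$ to $Q_+$. If an $A$-module $V$ has $V_i=0$ for $i\notin I_+$, then $L(V)=L_+(V)$.

\begin{prop}
\label{prop_reduction}
There exist $\alpha\in\Z_{\ge0}^I$, a negligible module $C$ and a filtration
$$0=P^0\subset P^1\subset\ldots\subset P^s=\bar\kk\otimes L_+$$
by subpencils over $\bar\kk$ with the following properties, where $N=\tr(C)$.
\begin{enumerate}
\item All factors $P^t/P^{t-1}$ are $\alpha$-stable.
\item Let $V$ be a $\Lambda$-module with $NV=0$. Then $V_i=0$ for $i\notin I_+$, and all maps $(P^t/P^{t-1})(\bar\kk\otimes V)$ are bijective.
\item $\Lambda/N$ is a finite localization of $A$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\pi\colon\Z^I\to K_0(\Lambda)$ send the $i$-th basis vector to $[e_i\Lambda]$. Since $L(\Lambda)$ is an isomorphism, $\pi(\nu(L))=0$.

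Let $K/\kk$ be finite and $P\subset K\otimes L$ be a subpencil over $K$. The map $P(\Lambda)$ is obtained by restricting the isomorphism $(K\otimes L)(\Lambda)$ to direct summands of its source and target. Therefore it is a split injection. Its cokernel $C(P)$ is a finitely generated projective right module, and
\begin{equation}
\label{eq_class}
[C(P)]=[K:\kk]\,\pi(\nu(P)).
\end{equation}

Let $\NN\subset\Z^I$ consist of the basis vectors, of $\pm\nu(L)$, and of the vectors $\nu(P)$ for all subpencils $P\subset\bar\kk\otimes L$. This set is bounded, hence finite. Each subpencil is defined over a finite extension of $\kk$. So for each $\nu\in\NN$ a positive multiple of $\pi(\nu)$ is the class of a finitely generated projective module.

Let $\sigma\subset\mathbb Q^I$ be the convex cone generated by $\NN$. Choose an integral vector $\alpha$ in the relative interior of the dual cone. Then $\alpha\cdot\nu\ge0$ for $\nu\in\sigma$, with equality only if $-\nu\in\sigma$. In particular, $\alpha_i\ge 0$ for all $i$, and $\delta(L)=0$. We claim:
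\begin{itemize}
\item[$(*)$] if $\nu\in\NN$, $\alpha\cdot\nu=0$ and $C_0$ is a finitely generated projective module with $[C_0]=b\,\pi(\nu)$ for an integer $b>0$, then $C_0$ is negligible.
\end{itemize}
Indeed, $-\nu$ is a nonnegative rational combination of elements of $\NN$. Hence $-m\pi(\nu)=[C']$ for some $m>0$ and some finitely generated projective $C'$. Then $[C_0^{\oplus m}\oplus C'^{\oplus b}]=0$.

Any subpencil $P\subset\bar\kk\otimes L_+$ extends to a subpencil $\widetilde P\subset\bar\kk\otimes L$: at a vertex $i\notin I_+$ take the subspaces $0\subset\bar\kk\otimes U_i$ and $\bar\kk\otimes W_i$. Thus $\delta(P)=\delta(\widetilde P)\ge0$, and $\delta(L_+)=\delta(L)=0$. Choose a maximal chain $(P^t)$ of subpencils of $\bar\kk\otimes L_+$ with $\delta=0$. Since $\delta$ is additive, maximality gives (1).

Choose a finite extension $K/\kk$ over which all $P^t$ are defined, and regard $\widetilde P^t$ as pencils over $K$. Put
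$$C=\bigoplus_{i\notin I_+}e_i\Lambda\ \oplus\ \bigoplus_{t=1}^sC(\widetilde P^t).$$
This module is negligible by \eqref{eq_class} and $(*)$.

Suppose $NV=0$, that is, $C\otimes_\Lambda V=0$. Then $V_i=0$ for $i\notin I_+$. Further, $P^t(K\otimes V)=\widetilde P^t(\Lambda)\otimes_\Lambda V$ is a split injection with cokernel $C(\widetilde P^t)\otimes_\Lambda V=0$, so it is bijective. Extending scalars and passing to quotients, we get (2).

Finally, a split injection becomes invertible after a change of rings exactly when its cokernel becomes zero. Hence $\Lambda/N$ is the localization of $A$ at $L(A)$, the maps $\widetilde P^t(A)$ and the maps $0\to e_iA$ for $i\notin I_+$. This is (3).
\end{proof}

\subsection{Extending partial actions}

The next lemma is the main point of the paper. In this subsection $U$ and $W$ denote the spaces of an arbitrary stable pencil, and all dimensions are over $K$.

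\begin{lemma}
\label{lemma_extension}
Let $K$ be a field, let $\alpha\in\Z_{>0}^I$, and let $P=(U,W,(P_h))$ be an $\alpha$-stable pencil over $K$ with $\dim U,\dim W\le m$. Let $V$ be a $KQ$-module such that $P(V)$ is injective, and let $D\subset V$ be a graded subspace of finite dimension $d$. Let $E$ be a graded space containing $HD$, with $\dim E_i=n\alpha_i$ and
$$n\ge md+m^2.$$
Denote by $\YY$ the affine space of families $Y=(Y_h\colon E_i\to E_j)_{h\in H}$ such that $Y_hv=hv$ for $v\in D_i$. Denote by $\ZZ\subset\YY$ the set where $P(Y)$ is not bijective.
\begin{enumerate}
\item If $K$ is algebraically closed, then $\ZZ\ne\YY$.
\item If $K$ has $q$ elements, then $|\ZZ|\le\frac{2}{q-1}|\YY|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\delta(P)=0$, the source and the target of $P(Y)$ have the same dimension. So $Y\in\ZZ$ if and only if $\eta\circ P(Y)=0$ for some nonzero functional $\eta$ on $W\otimes_SE$. We view $\eta$ as a graded linear map $W\to E^*$ and put
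$$W'=\ker\eta,\qquad U'_i=\{u\in U_i\mid P_hu\in W'\ \text{for all $h$ starting at $i$}\}.$$
Then $(U',W')$ is a proper subpencil of $P$.

Fix $\eta$ and put $d_i=\dim D_i$. The equality $\eta\circ P(Y)=0$ says that
\begin{equation}
\label{eq_column}
\sum_{h\ \text{starting at}\ i}\langle\eta(P_hu),Y_hx\rangle=0\qquad\text{for all } i\in I,\ u\in U_i,\ x\in E_i.
\end{equation}
For $x\in D_i$ this condition does not depend on $Y\in\YY$. Now let $x$ run through a basis of a complement to $D_i$ in $E_i$. The vectors $Y_hx$ are independent coordinates on $\YY$. For a given $x$, the left side of \eqref{eq_column} is a linear form in $(Y_hx)_h$. It depends linearly on $u$ and is zero exactly when $u\in U'_i$. So this $x$ contributes $\dim(U_i/U'_i)$ independent equations. Consequently, the set $\YY_\eta=\{Y\mid\eta\circ P(Y)=0\}$ is either empty or an affine subspace of codimension
\begin{equation}
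\label{eq_codim}
\rho(\eta)=\sum_i(n\alpha_i-d_i)\dim(U_i/U'_i).
\end{equation}
It depends only on the line through $\eta$. We distinguish two types of $\eta$.

\emph{Type 1: $W'=0$.} Then $\delta(U',0)\le0$, so $U'=0$ by stability. Hence $\rho(\eta)$ equals
$$\rho_0=\sum_i(n\alpha_i-d_i)\dim U_i.$$
If $\YY_\eta$ is nonempty, then $\eta$ vanishes on the subspace $P(V)(U\otimes_SD)$ of $W\otimes_SE$. As $P(V)$ is injective, this subspace has dimension $\sum_id_i\dim U_i$. Since $\dim(W\otimes_SE)=n\alpha(W)=n\alpha(U)$, its annihilator has dimension $\rho_0$. Thus the relevant $\eta$ of Type 1 lie in one vector space of dimension $\rho_0$.

\emph{Type 2: $W'\ne0$.} Stability gives $\alpha(W')-\alpha(U')\ge1$, that is, $\alpha(U/U')\ge\alpha(W/W')+1$. By \eqref{eq_codim},
\begin{equation}
\label{eq_type2}
\rho(\eta)\ge n\alpha(U/U')-md\ge n\alpha(W/W')+m^2.
\end{equation}
The maps $\eta$ with a given kernel $W'$ lie in a vector space of dimension $n\alpha(W/W')$.

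Let us prove (1). Consider the closed subset
$$\{([\eta],Y)\mid\eta\circ P(Y)=0\}\subset\mathbb P((W\otimes_SE)^*)\times\YY.$$
It projects onto $\ZZ$. Split it into finitely many locally closed parts according to the dimension vector of $W'$. The part with $W'=0$ has dimension at most $(\rho_0-1)+(\dim\YY-\rho_0)$. In any other part $W'$ varies in a product of Grassmannians of dimension at most $m^2$. So $[\eta]$ varies in a set of dimension at most $m^2+n\alpha(W/W')-1$, and by \eqref{eq_type2} this part also has dimension at most $\dim\YY-1$. Hence $\ZZ\neq\YY$.

For (2) we count points instead. There are fewer than $q^{\rho_0}/(q-1)$ relevant lines of Type 1, and each contributes at most $q^{-\rho_0}|\YY|$ points to $\ZZ$. There are at most $q^{m^2}$ subspaces $W'$, and at most $q^{n\alpha(W/W')}/(q-1)$ lines $[\eta]$ for each of them. By \eqref{eq_type2}, the lines of Type 2 contribute at most $|\YY|/(q-1)$ points in total. Adding the two bounds gives (2).
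\end{proof}

\section{Approximation of modules}
\label{section_approx}

We return to the pencil $L=(U,W,(L_h))$ and $\Lambda=A_L$. Fix $\alpha$, $C$, $N$ and $(P^t)$ as in Proposition~\ref{prop_reduction}. We start by approximating the action of the arrows.

\begin{prop}
\label{prop_arrows}
There is a constant $c_0$ with the following property. Let $V$ be a $\Lambda$-module with $NV=0$, and let $D\subset V$ be a finite-dimensional graded subspace. Then there exist a $\Lambda$-module $E$ with $\dim E\le c_0\dim D$ and an injective graded linear map $\theta\colon HD\to E$ such that $\theta(hv)=h\theta(v)$ for $h\in H$, $v\in D$.
\end{prop}
\begin{proof}
We may assume $D\ne0$. By Proposition~\ref{prop_reduction}(2), $V$ is supported on $Q_+$, and we work over this quiver.

For $i\in I_+$ let $T^i$ be the pencil whose two spaces are one-dimensional and placed at $i$, with $T^i_{e_i}=1$ and all other maps zero. It is $\alpha$-stable over any field, and $T^i(Y)=Y_{e_i}$. Consider the list of pencils
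\begin{equation}
\label{eq_list}
P^t/P^{t-1}\quad(1\le t\le s),\qquad T^i\quad(i\in I_+).
\end{equation}
They are $\alpha$-stable over $\bar\kk$, and they are bijective on $\bar\kk\otimes V$ by Proposition~\ref{prop_reduction}(2). Let $m$ bound the dimensions of all their spaces.

Put $D'=HD\supset D$, $d=\dim D'$ and $n=(m+m^2+|H|)d$. Since $\dim HD'\le n$, we can embed $HD'$ into a graded space $E$ with $\dim E_i=n\alpha_i$. Let $\YY$ be the affine space of families $Y$ on $E$ which agree with the action of $H$ on $D'$. It is defined over $\kk$. If all pencils \eqref{eq_list} are bijective at $Y$, then so are $L_+(Y)$ and all $Y_{e_i}$.

Suppose $\kk$ is infinite. By Lemma~\ref{lemma_extension}(1), the determinant of each pencil in \eqref{eq_list} is a nonzero polynomial on $\YY$ over $\bar\kk$. Therefore $\det L_+(Y)\prod_i\det Y_{e_i}$ is a nonzero polynomial with coefficients in $\kk$. Choose a $\kk$-point $Y$ at which it does not vanish, and put $K=\kk$.

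Suppose $\kk$ is finite. Fix a finite field $K\supset\kk$ over which all $P^t$ are defined and such that $|K|-1>2(s+|I|)$. It does not depend on $V$ or $D$. The pencils \eqref{eq_list} are stable over $K$, so by Lemma~\ref{lemma_extension}(2) they are all bijective at some $K$-point $Y$ of $\YY$. Replace $E$ by $K\otimes E$, regarded as a vector space over $\kk$.

In both cases, make $E$ an $A$-module by letting an arrow $a\colon i\to j$ of $Q_+$ act as $Y_{e_j}^{-1}Y_a$, and the other arrows as zero. Then
$$L(E)=\Bigl(\bigoplus_{j\in I_+}1_{W_j}\otimes Y_{e_j}^{-1}\Bigr)\circ L_+(Y)$$
is bijective, so $E$ is a $\Lambda$-module. Let $\theta$ be the inclusion $D'\subset E$. For $v\in D_i$ we have $Y_av=av\in D'_j$, and $Y_{e_j}$ is the identity on $D'_j$. Hence $a\theta(v)=\theta(av)$. Finally,
$$\dim_\kk E=[K:\kk]\,n\sum_i\alpha_i,\qquad n\le(m+m^2+|H|)\,|H|\dim D.\qedhere$$
\end{proof}

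\begin{theorem}
\label{theorem_approx}
For any finite set $F\subset\Lambda$ there is a constant $c$ with the following property. If $V$ is a $\Lambda$-module with $NV=0$ and $D\subset V$ is a finite-dimensional subspace, then $(V,D,F)$ has an approximation $E$ with $\dim E\le c\dim D$.
\end{theorem}
\begin{proof}
Choose homogeneous bases $(u_p)$ of $U$ and $(w_l)$ of $W$. Let $z_{pl}$ be the entries of $L(\Lambda)^{-1}$. If $u_p\in U_i$ and $w_l\in W_j$, then $z_{pl}\in e_i\Lambda e_j$. For any $\Lambda$-module $M$ and $v\in M$ we have
\begin{equation}
\label{eq_inverse}
L(M)^{-1}(w_l\otimes e_jv)=\sum_pu_p\otimes z_{pl}v.
\end{equation}
The finite set $G=H\cup\{z_{pl}\}$ generates $\Lambda$. Choose $\ell\ge1$ such that all elements of $F$ are linear combinations of words of length at most $\ell$ in $G$. Since $G$ contains all $e_i$, we have $D\subset GD\subset\ldots\subset G^\ell D$, and $G^\ell D$ is graded. Let $(E,\theta)$ be given by Proposition~\ref{prop_arrows} for $G^\ell D$. Then $\dim E\le c_0|G|^\ell\dim D$.

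By induction on the length of words, it is enough to check that $\theta(gv)=g\theta(v)$ for $g\in G$ and $v\in G^{\ell-1}D$. For $g\in H$ this holds by construction. Now fix $w_l\in W_j$ and put $y=\sum_pu_p\otimes z_{pl}v\in U\otimes_SG^\ell D$. As $\theta$ commutes with $H$ on $G^\ell D$, we get
$$L(E)(1\otimes\theta)(y)=(1\otimes\theta)L(V)(y)=w_l\otimes\theta(e_jv)=w_l\otimes e_j\theta(v).$$
Comparing with \eqref{eq_inverse} for $M=E$, we see that $\theta(z_{pl}v)=z_{pl}\theta(v)$ for all $p$.
\end{proof}

\begin{theorem}
\label{theorem_radical}
Let $\Lambda$ be a finite localization of $\kk Q$, and let $N$ be as above.
\begin{enumerate}
\item For a finitely presented $\Lambda$-module $M$, the intersection of all submodules of finite codimension equals $NM$.
\item $N$ is the common annihilator of all finite-dimensional $\Lambda$-modules. It is generated by the entries of one idempotent matrix.
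\item $\Lambda/N$ is a stably finite finite localization of $\kk Q$, and any homomorphism from $\Lambda$ to a stably finite ring factors through it.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma~\ref{lemma_negligible}, $N$ annihilates all finite-dimensional modules. So $NM$ lies in every submodule of finite codimension.

Conversely, let $M$ have generators $v_p$ and finitely many relations $\sum_pb_{lp}v_p=0$. Let $x=\sum_pc_pv_p\notin NM$. Denote by bars the images in $V=M/NM$. Apply Theorem~\ref{theorem_approx} to the span $D$ of the $\bar v_p$ and to $F=\{b_{lp}\}\cup\{c_p\}$. The elements $\theta(\bar v_p)\in E$ satisfy the relations of $M$, so they define a homomorphism $M\to E$. It sends $x$ to $\theta(\bar x)\ne0$.

(2) The first assertion is (1) for $M=\Lambda$. The second holds because $N=\tr(C)$.

(3) By (2), $\Lambda/N$ is residually finite-dimensional, hence stably finite. The rest is Proposition~\ref{prop_reduction}(3) and Lemma~\ref{lemma_negligible}.
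\end{proof}

\begin{theorem}
\label{theorem_main}
For a finite localization $\Lambda$ of $\kk Q$, conditions (1)--(4) of Theorem~\ref{theoremintro_main} are equivalent. They are also equivalent to the same conditions for right modules.
\end{theorem}
\begin{proof}
If $\Lambda$ is stably finite, then $N=0$ by Lemma~\ref{lemma_negligible}. So (1) implies (3) and (4), by Theorems~\ref{theorem_radical}(1) and~\ref{theorem_approx}.

Clearly (3) implies (2). So does (4): a nonzero element $b\in\Lambda$ acts nontrivially on any approximation of $(\Lambda,\kk\cdot1,\{b\})$. We have already noted that (2) implies (1).

Finally, (1) is left-right symmetric, and $\Lambda^{\mathrm{op}}$ is a finite localization of the path algebra of the opposite quiver.
\end{proof}

\begin{example}
Let $A=\kk\langle x,y\rangle$.
\begin{enumerate}
\item Let $\Lambda=A[(xy-yx)^{-1}]$. The commutator is an irreducible polynomial, so $\Lambda$ embeds into the free skew field by Cohn's theory, see \cite[Remark 2.10]{Fo}. Hence $\Lambda$ has the approximation property. This algebra is not covered by Theorem~\ref{theorem_Fox}: the localizations considered there have one-dimensional representations over $\bar\kk$, and $\Lambda$ has none.
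\item Let $\Lambda=A[(xy)^{-1}]$. The idempotent $\varepsilon=1-y(xy)^{-1}x$ is nonzero and vanishes in all finite-dimensional representations \cite[Example 2.11]{Fo}. The quotient by $\varepsilon$ is the group algebra of a free group, which is residually finite-dimensional. So $N=\Lambda\varepsilon\Lambda$, and in a finitely presented module $M$ the finite-dimensional quotients miss exactly $\Lambda\varepsilon M$.
\end{enumerate}
\end{example}

\begin{remark}
One cannot allow infinitely many matrices to be inverted. The field $\kk(x)$ is a stably finite localization of $\kk[x]$ without nonzero finite-dimensional modules.
\end{remark}

\section{Applications}
\label{section_applications}

We use three known facts about a universal localization $\Lambda$ of $A=\kk Q$.
\begin{enumerate}
\item[(a)] $\Lambda$ is hereditary, see \cite{BD} or \cite[Ch. 4]{Sc}.
\item[(b)] For any $\Lambda$-module $M$ one has $\Lambda\otimes_AM\cong M$ and $\Tor_1^A(\Lambda,M)=0$, see \cite[Ch. 4]{Sc}.
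\item[(c)] A stably finite localization of a free algebra at full square matrices embeds into the free skew field and is a free ideal ring. This is due to Cohn \cite{Co}; in this form it is \cite[Lemma 2.7]{Fo}.
\end{enumerate}
Here an $n\times n$ matrix is \emph{full} if it is not a product of an $n\times(n-1)$ matrix and an $(n-1)\times n$ matrix. A matrix which becomes invertible over a nonzero stably finite ring is square and full.

\subsection{Submodules of finite codimension}

For free algebras, part (1) of the next theorem also follows by combining Theorem~\ref{theorem_main} with \cite[Th. 3.3]{Fo}, where it is deduced from the approximation property.

\begin{theorem}
\label{theorem_Hall}
Let $\Lambda$ be a stably finite finite localization of $\kk Q$, and let $M$ be a finitely presented $\Lambda$-module.
\begin{enumerate}
\item For any finite-dimensional subspace $X\subset M$ there is a finitely generated projective submodule $M'\subset M$ of finite codimension with $M'\cap X=0$. If $Q$ has one vertex, then $M'$ is free.
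\item Any finitely generated submodule $M_0\subset M$ is an intersection of submodules of finite codimension, and is a direct summand in one of them.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $B\subset A$ be the span of the arrows. For a graded subspace $D$ of a $\Lambda$-module, consider the complex of projective modules
$$R_D=\bigl[\Lambda\otimes_SB\otimes_SD\to\Lambda\otimes_SHD\bigr],\qquad
b\otimes a\otimes v\mapsto ba\otimes v-b\otimes av,$$
in homological degrees $1$ and $0$. If $D=E$ is itself a $\Lambda$-module, then $R_E$ is obtained by applying $\Lambda\otimes_A-$ to the standard projective resolution of $E$ over $A$. So $H_0(R_E)=E$ and $H_1(R_E)=0$ by (b).

In particular, $M=\varinjlim H_0(R_D)$, where $D$ runs through the finite-dimensional graded subspaces of $M$. Since $M$ is finitely presented, its identity factors through some $H_0(R_D)$. Thus $M$ embeds into $H_0(R_D)$.

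We have $N=0$, so Proposition~\ref{prop_arrows} gives $(E,\theta)$ for this $D$. The map $\theta$ induces a morphism $R_D\to R_E$ which is a split injection in each degree. Its cokernel $R'$ is a two-term complex of projective modules, and we get an exact sequence
$$0\to H_1(R')\to H_0(R_D)\to E.$$
Hence the kernel $M_1$ of the composition $M\to H_0(R_D)\to E$ has finite codimension and embeds into a projective module.

By Theorem~\ref{theorem_radical}(1) there is a submodule $M_2\subset M$ of finite codimension with $M_2\cap X=0$. Put $M'=M_1\cap M_2$. It is projective by (a), and free in the one-vertex case by (c). The algebra $\Lambda$ is finitely generated, so the finite-dimensional module $M/M'$ is finitely presented. Therefore $M'$ is finitely generated.

(2) The module $M/M_0$ is finitely presented. It is residually finite-dimensional, which is the first assertion. By (1) it has a projective submodule $M'$ of finite codimension, and the preimage of $M'$ in $M$ splits as $M_0\oplus M'$.
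\end{proof}

\subsection{A Nullstellensatz for rational functions}

Let $\Sigma$ be a finite set of full matrices over $A=\kk\langle x_1,\ldots,x_r\rangle$. Let $\OO_\Sigma$ be the subalgebra of the free skew field generated by $A$ and the entries of the inverses of these matrices. Call a tuple $X\in M_n(\kk)^r$ \emph{admissible} if all matrices from $\Sigma$ are invertible at $X$. For empty $\Sigma$ the following statement is Bergman's Nullstellensatz, see \cite{HM}. No assumption on the factors of the matrices in $\Sigma$ is needed.

\begin{corollary}
\label{cor_null}
Any admissible tuple $X$ defines an evaluation homomorphism $\OO_\Sigma\to M_n(\kk)$. For $f_1,\ldots,f_p,g\in\OO_\Sigma$ the following are equivalent:
\begin{enumerate}
\item $g\in\OO_\Sigma f_1+\ldots+\OO_\Sigma f_p$;
\item for all $n$, all admissible $X\in M_n(\kk)^r$ and all $v\in\kk^n$, the equalities $f_1(X)v=\ldots=f_p(X)v=0$ imply $g(X)v=0$.
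\end{enumerate}
\end{corollary}
\begin{proof}
Put $\Lambda=A_\Sigma$. The algebra $\OO_\Sigma$ is a stably finite quotient of $\Lambda$, so by Theorem~\ref{theorem_radical}(3) it is a quotient of $\Lambda/N$. By the same theorem, $\Lambda/N$ is a stably finite localization of $A$ at finitely many matrices. These are invertible over $\OO_\Sigma\neq 0$, hence square and full. Now (c) gives $\Lambda/N=\OO_\Sigma$.

By Theorem~\ref{theorem_radical}(2), admissible tuples are therefore the same as finite-dimensional $\OO_\Sigma$-modules with a basis. The implication $(1)\Rightarrow(2)$ is clear. For the converse, note that the module $\OO_\Sigma/\sum_l\OO_\Sigma f_l$ is residually finite-dimensional by Theorem~\ref{theorem_main}. If the class of $g$ is nonzero, take a finite-dimensional quotient in which it survives, and let $v$ be the image of $1$.
\end{proof}

\subsection{Separated graphs}

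A \emph{separated graph} is a quiver together with a partition of the arrows starting at each vertex. Its Leavitt path algebra was introduced by P.\,Ara and K.\,Goodearl \cite{AG}. For a finite separated graph, the defining relations say that the row formed by the arrows of each block is invertible. So this algebra is a finite localization of a path algebra, and Theorem~\ref{theorem_main} applies.

\begin{corollary}
The Leavitt path algebra of a finite separated graph over any field is residually finite-dimensional if and only if it is stably finite. In this case all its finitely presented modules are residually finite-dimensional.
\end{corollary}

\end{document}
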